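\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\e{{\mathbf{\,e}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\fm{\mathfrak m}
\def\Grs{\cG_s(r)}

\begin{document}

\title{A sharp Weyl inequality for integers with a fixed sum of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minor arc Weyl sums of degree $d\ge 2$ over the $r$-bit integers with exactly $s\le r/2$ nonzero bits save a factor $\exp(-c\min\{s,s^d/r\})$. This is best possible for all $r$ and $s$, apart from the value of $c=c(d)>0$. The earlier bounds of Shparlinski and Thuswaldner need $s/r$ to exceed a constant which tends to $1/2$ as $d$ grows. We deduce that all polynomials of degree $d$ with leading coefficient of finite Diophantine type are equidistributed over these integers if and only if $s/r^{1/d}\to\infty$. For $d\ge3$ we also obtain the asymptotic formula in Waring's problem for integers with any fixed proportion $\rho$ of nonzero bits, with a number of summands of the optimal order $1/\rho$. The upper bound holds in every base.
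\end{abstract}

\keywords{Sparse integers, sum of digits, Weyl sum, Waring's problem, Littlewood--Offord problem}
\subjclass[2020]{11A63, 11L07, 11K38, 11P05}

\maketitle

\section{Introduction}

\subsection{Motivation and set-up}
Exponential sums have been the main tool for studying integers with restricted digits since the work of Gel'fond~\cite{Gel}. A congruence condition on the sum of digits leaves a set of positive density. Prescribing the value of this sum leaves a thin set, and the arithmetic of such sets was taken up by Mauduit and S\'ark\"ozy~\cite{MS}. We refer to~\cite{MPS} for their distribution in residue classes, to~\cite{DM,FM} for linear Weyl sums and to~\cite{BCS} for character sums.

Write $\sigma(n)$ for the binary sum of digits of $n$ and put
$$
\Grs=\{0\le n<2^r:~\sigma(n)=s\}.
$$
For a polynomial
\begin{equation}\label{eq:poly}
f(Z)=\alpha_dZ^d+\dots+\alpha_1Z\in\R[Z]
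\end{equation}
of degree $d\ge2$ we study the Weyl sum
$$
S_f(r,s)=\sum_{n\in\Grs}\e(f(n)),\qquad \e(z)=\exp(2\pi iz).
$$
The substitution $n\mapsto 2^r-1-n$ allows us to assume that $s\le r/2$.

Shparlinski and Thuswaldner~\cite{ST} estimate $S_f(r,s)$ for $d\ge3$ by combining the digit splitting of~\cite{BCS} with the Vinogradov mean value theorem. When $\alpha_d$ has Diophantine type $1$, their bound is nontrivial for $s/r>\rho_0(d)$. Here $\rho_0(3)\approx0.264$, $\rho_0(10)\approx0.431$, and $\rho_0(d)\to1/2$ as $d\to\infty$. This leaves open how sparse the integers may be, and how much cancellation there really is.

We answer both questions. Cancellation starts at $s\asymp r^{1/d}$, and the logarithm of the saving has the exact order
$$
\min\{s,\ s^d/r\}.
$$
Thus the true threshold \emph{decreases} with the degree. Weyl's equidistribution theorem remains valid on sets $\Grs$ containing only $\exp((\log N)^{1/d+o(1)})$ of the integers below $N=2^r$. The threshold reflects the inequality $\sigma(n^d)\le\sigma(n)^d$, see Stolarsky~\cite{Sto}: if $s^d=o(r)$, then the powers $n^d$ are themselves sparse.

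Two other works are close to ours. Green~\cite{Gre} proves a log-free Weyl inequality for the integers that use two given digits in a fixed base, a set with a positive power of $N$ elements. We use the same passage to a multilinear form as he does. Manai~\cite{Man} considers a random real number $X$ whose $n$th bit is $1$ with probability $p_n$, independently. He proves that polynomials of degree $d$ in $X$ are almost surely normal if $p_n(1-p_n)\ge(\log n)^{\Gamma(d)}n^{1/d-1}$, and that the power of $n$ is optimal. So the critical exponent $1/d$ already occurs there. In our notation, his Fourier estimates correspond to coefficients $\alpha_d$ close to $0$. Here we have to treat arbitrary $\alpha_d$, and we may not lose any logarithmic factor.

\subsection{Outline}
The results are stated in Section~\ref{sec:main}.

In Section~\ref{sec:prep} we bound the Weyl sum by the mean of $\e(\alpha Y_1\cdots Y_d)$, where the $Y_j$ are independent random sparse integers. We also prove our main tool, an inverse Littlewood--Offord theorem for geometric progressions which is valid for exponentially small probabilities.

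Section~\ref{sec:upper} contains the proof of the upper bound. A direct comparison of sparse integers with dense ones, by convexity, leads to the exponent $s^d/r^{d-1}$, which is correct only for $d=2$. To do better, we remove the factors $Y_j$ one at a time. We show that each removal divides the number of irregular positions in the expansion of the coefficient by the number of nonzero digits of $Y_j$.

In Section~\ref{sec:lower} we obtain the matching lower bound from a cluster expansion. Sections~\ref{sec:equi} and~\ref{sec:waring} treat equidistribution and Waring's problem.

\section{Main results}\label{sec:main}

\subsection{Concepts and notation}
We fix integers $b\ge2$ and $d\ge2$ and put $N=b^r$. Unless stated otherwise, the positive constants $c$, $C$ and those implied by $O$ and $\ll$ depend only on $b$ and $d$. They may change from line to line.

A \emph{permutation class} of length $r$ is the set $\cA$ of all integers in $[0,N)$ whose $r$ digits in base $b$, leading zeros included, form a given multiset. Its \emph{weight} is $r$ minus the largest multiplicity of a digit. For $b=2$ and $s\le r/2$, the set $\Grs$ is a permutation class of weight $s$.

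Let $\|x\|$ be the distance from $x$ to $\Z$. For $Q\ge1$ we define the minor arcs
$$
\fm(Q)=\{\alpha\in\R:~\|m\alpha\|>QN^{-d}\text{ for all integers }1\le m\le Q\}.
$$
The \emph{Diophantine type} of an irrational $\alpha$ is the supremum $\tau$ of those $\vartheta$ for which $\liminf_{m\to\infty}m^\vartheta\|m\alpha\|=0$. For a finite set $M\subset\Z$, we write $D_f(M)$ for the normalised discrepancy of the points $f(n)$ modulo $1$, $n\in M$. Finally, we put
$$
\Delta(\rho,L)=\min\{\rho L,\ \rho^dL^{d-1}\},
$$
so that $\Delta(s/r,r)=\min\{s,s^d/r\}$.

\subsection{Weyl sums over integers with a fixed sum of digits}

\begin{theorem}\label{thm:upper}
Let $\cA$ be a permutation class of length $r$ and weight $s$. For any $Q\ge1$ and any polynomial~\eqref{eq:poly} with $\alpha_d\in\fm(Q)$ we have
\begin{equation}\label{eq:upper}
\sum_{n\in\cA}\e(f(n))\ll\#\cA\,\exp\bigl(-c\,\Delta(s/r,\log Q)\bigr).
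\end{equation}
The bound~\eqref{eq:upper} also holds with $Q=\min\{q,N^d/q\}$ whenever $|\alpha_d-a/q|\le q^{-2}$, $\gcd(a,q)=1$ and $1\le q\le N^d$.
\end{theorem}

\begin{cor}\label{cor:baseb}
Theorem~\ref{thm:upper} remains true if $\cA$ is the set of integers in $[0,N)$ whose sum of digits in base $b$ equals $s$, where $0\le s\le(b-1)r/2$.
\end{cor}

In particular, if $b=2$, $s\le r/2$ and $N^\theta\le q\le N^{d-\theta}$ with $\theta>0$, then
\begin{equation}\label{eq:binary}
S_f(r,s)\ll\binom rs\exp\bigl(-c(d,\theta)\min\{s,s^d/r\}\bigr).
\end{equation}
Only the constants in~\eqref{eq:binary} can be improved, even for the most favourable denominators $q\asymp N^{d/2}$.

\begin{theorem}\label{thm:lower}
Let $1\le s\le r/2$ and $q=2^{d\lfloor r/2\rfloor}$. There is an odd integer $a$ such that $f(Z)=aZ^d/q$ satisfies
$$
|S_f(r,s)|\ge\binom rs\exp\bigl(-C\min\{s,s^d/r\}\bigr).
$$
\end{theorem}

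\subsection{Equidistribution}

\begin{theorem}\label{thm:disc}
Let $f$ be of the form~\eqref{eq:poly} with $\alpha_d$ of finite Diophantine type $\tau$. For every permutation class $\cA$ of length $r$ and weight $s$ we have
$$
\frac1{\#\cA}\Bigl|\sum_{n\in\cA}\e(f(n))\Bigr|+D_f(\cA)\ll\exp\bigl(-c\min\{s,s^d/r\}\bigr).
$$
Here $c=c(b,d,\tau)>0$, and the implied constant may also depend on $\alpha_d$.
\end{theorem}

Hence there is a power saving at every positive density $s/r$. In other words, all the thresholds $\rho_0(d)$ of~\cite{ST} can be replaced by $0$. The next result gives the exact range of equidistribution. It involves the Kempner number
$$
\kappa=\sum_{n\ge0}2^{-2^n},
$$
which has bounded partial quotients~\cite{Sha} and is therefore of Diophantine type $1$.

\begin{theorem}\label{thm:threshold}
Let $s=s(r)$ satisfy $1\le s\le r/2$. As $r\to\infty$, the following are equivalent.
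\begin{itemize}
\item[(i)] $s/r^{1/d}\to\infty$.
\item[(ii)] $D_f(\Grs)\to0$ for every polynomial~\eqref{eq:poly} with $\alpha_d$ of finite Diophantine type.
\item[(iii)] $D_f(\Grs)\to0$ for $f(Z)=\kappa Z^d$.
\end{itemize}
\end{theorem}

\subsection{Waring's problem}
Waring's problem has been solved with a congruence condition on the sum of digits~\cite{TT} and with missing digits~\cite{Gre}. We prescribe the sum of digits exactly. Let $R_t(M)$ be the number of solutions of
$$
n_1^d+\dots+n_t^d=M,\qquad n_1,\dots,n_t\in\Grs.
$$
For $0<\rho\le1/2$, let $U\in[0,1]$ be a random real number whose bits are independent and equal to $1$ with probability $\rho$. Let $V$ be a random element of $\widehat\Z=\prod_p\Z_p$ with independent components. The bits of its $2$-adic component are chosen in the same way, and its other components are Haar distributed.

\begin{theorem}\label{thm:waring}
For $d\ge3$ there is a constant $C(d)$ with the following property. Fix $0<\rho\le1/2$ and an integer $t\ge C(d)/\rho$. The sums of $t$ independent copies of $U^d$ and of $V^d$ have continuous densities $\mathfrak J_t$ on $\R$ and $\mathfrak S_t$ on $\widehat\Z$, with $\mathfrak J_t>0$ on $(0,t)$ and $\min\mathfrak S_t>0$. As $r\to\infty$ with $s/r\to\rho$, we have, uniformly in $M\in\Z$,
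\begin{equation}\label{eq:waring}
R_t(M)=\binom rs^t2^{-dr}\bigl(\mathfrak S_t(M)\,\mathfrak J_t(M/2^{dr})+o(1)\bigr).
\end{equation}
On the other hand, if $1\le t<d/(2\rho)$, then $\max_MR_t(M)\binom rs^{-t}2^{dr}$ is unbounded.
\end{theorem}

Thus the order $1/\rho$ is optimal in~\eqref{eq:waring}. Taking the least $r$ with $2^{dr}\ge M$, we see that every large $M$ is a sum of $t$ powers $n^d$ with $\sigma(n)=\lfloor\rho r\rfloor$.

\section{Preparations}\label{sec:prep}

\subsection{Random sparse integers}
Put $B=b^2$ and $\omega(x)=1-\cos2\pi x$, so that $\omega(x)\ge8\|x\|^2$. Intervals of indices are understood to consist of integers.

For a finite set $I$ of nonnegative integers and $\lambda\ge0$, let
$$
Y(\lambda,I)=\sum_{i\in I}(P_i-P_i')B^i,
$$
where all $P_i$, $P_i'$ are independent Poisson variables of mean $\lambda/2$. Then
\begin{equation}\label{eq:char}
\E\e\bigl(\beta Y(\lambda,I)\bigr)=\exp\Bigl(-\lambda\sum_{i\in I}\omega(B^i\beta)\Bigr).
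\end{equation}
For an integer $h\ge1$ and independent copies $Y_1,\dots,Y_d$ of $Y(\lambda,[0,2h))$ we set
$$
\Phi_d(\alpha;\lambda,h)=\E\e(\alpha Y_1\cdots Y_d).
$$
By~\eqref{eq:char}, this number lies in $(0,1]$.

\begin{lemma}\label{lem:scale}
For $0\le\theta\le1$ we have $\Phi_d(\alpha;\theta\lambda,h)\le\Phi_d(\alpha;\lambda,h)^{\theta^d}$.
\end{lemma}

\begin{proof}
Allow each $Y_j$ its own parameter $\lambda_j$. Averaging first over $Y_j$, we see from~\eqref{eq:char} that $\E\e(\alpha Y_1\cdots Y_d)=\E\exp(-\lambda_jX)$, where $X\ge0$ depends only on the other variables. Jensen's inequality gives $\E\exp(-\theta\lambda X)\le(\E\exp(-\lambda X))^\theta$. We apply this for $j=1,\dots,d$ in turn.
\end{proof}

We often use the following observation. If $0\le X\le1$, $\E X\ge e^{-t}$ and $t'\ge t+1$, then
\begin{equation}\label{eq:popular}
\P(X\ge e^{-t'})\ge e^{-t}-e^{-t'}\ge e^{-t'}.
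\end{equation}

\subsection{Reduction to a multilinear form}

\begin{lemma}\label{lem:reduce}
Let $\cA$ be a permutation class of length $r$ and weight $s\ge1$. Put $R=\lfloor r/2\rfloor$ and $\lambda=s/(16b^2r)$. There is an integer $1\le D\le d!\,b^{2d}$ such that
$$
\Bigl|\frac1{\#\cA}\sum_{n\in\cA}\e(f(n))\Bigr|^{2^d}\le\Phi_d(DB^u\alpha_d;\lambda,h)+O(e^{-cs})
$$
for all integers $h\ge1$ and $u$ with $d^2h\le u\le dR-3d^2h$.
\end{lemma}

\begin{proof}
Let $a$ be a most frequent digit and $a'$ a most frequent one among the others. They occur at least $r/b$ and $s/b$ times, respectively. Choose $n\in\cA$ uniformly. Let $T$ be the set of $i\in[0,R)$ for which the digits of $n$ in positions $2i$ and $2i+1$ are $a$ and $a'$, in either order. Given $T$ and all digits outside these pairs, we have
\begin{equation}\label{eq:cube}
n=n_0+D_0\sum_{i\in T}x_iB^i,\qquad D_0=(b-1)|a-a'|,
\end{equation}
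with fixed $n_0$ and independent uniform $x_i\in\{0,1\}$. We put $D=d!D_0^d$.

We first compare $T$ with a set $T'\subseteq[0,R)$ containing each index independently with probability $2\lambda$. The pairs of positions induce a uniformly random perfect matching of the $r$ symbols of the multiset, to which we add a blank symbol if $r$ is odd. Repeat the following step $\lfloor s/(2b)\rfloor$ times: take an unused symbol $a'$ and reveal its partner. Before each step fewer than $s/b$ symbols have been used, so the step is possible. At least $r/(2b)$ symbols $a$ are still unused, so the partner is $a$ with conditional probability at least $1/(2b)$. Hence $\#T$ stochastically dominates a binomial variable of mean $s/(4b^2)+O(1)$, whereas $\E\#T'\le s/(16b^2)$. Given its size, each of $T$ and $T'$ is a uniformly random subset of $[0,R)$. By Chernoff's inequality we can therefore couple them so that
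\begin{equation}\label{eq:couple}
\P(T'\not\subseteq T)\le\P\bigl(\#T\le s/(8b^2)\bigr)+\P\bigl(\#T'\ge s/(8b^2)\bigr)\ll e^{-cs}.
\end{equation}

Write $u-hd(d-1)=dv+v'$ with $0\le v'<d$. Put $u_j=v+2h(j-1)$ for $1\le j<d$ and $u_d=v+2h(d-1)+v'$. Then $u_1+\dots+u_d=u$, and the intervals $I_j=[u_j,u_j+2h)$ are disjoint and lie in $[0,R)$. With independent copies $x_i'$ of the $x_i$, define
$$
y_j=\sum_{i\in T\cap I_j}(x_i-x_i')B^i,\qquad F(T)=\E_{x,x'}\e(D\alpha_dy_1\cdots y_d).
$$
In~\eqref{eq:cube} we also fix the $x_i$ with $i\notin I_1\cup\dots\cup I_d$, and we apply the Cauchy inequality once for each $I_j$. The $d$-fold difference of $f$ with steps $D_0y_1,\dots,D_0y_d$ equals $D\alpha_dy_1\cdots y_d$. So the conditional mean of $\e(f(n))$ has modulus at most $F(T)^{1/2^d}$, and by H\"older's inequality
$$
|\E\e(f(n))|^{2^d}\le\E F(T).
$$

For fixed $T$, the mean of $\e(\beta y_j)$ is $\prod_{i\in T\cap I_j}\cos^2(\pi B^i\beta)$. Thus $0\le F\le1$, and $F$ does not increase when $T$ is enlarged. By~\eqref{eq:couple}, we get $\E F(T)\le\E F(T')+O(e^{-cs})$. With the random set $T'$ in place of $T$, the variables $y_j$ are independent, and
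$$
\E\e(\beta y_j)=\prod_{i\in I_j}\bigl(1-\lambda\omega(B^i\beta)\bigr)\le\E\e\bigl(\beta Y(\lambda,I_j)\bigr)
$$
for every $\beta$. We may therefore replace the $y_j$ by independent variables $Y(\lambda,I_j)$, one at a time. This gives $\E F(T')\le\Phi_d(DB^u\alpha_d;\lambda,h)$.
\end{proof}

\subsection{An inverse Littlewood--Offord theorem}
For $v\in(\R/\Z)^m$ we write $\|v\|=\max_a\|v_a\|$. The next proof uses Fourier positivity and a greedily chosen dissociated set, as in the work of Hal\'asz~\cite{Hal} and of Tao and Vu~\cite{TV}. We build the dissociated set out of intervals. This produces a single multiplier $g$ whose size does not depend on the dimension $m$ or on the density $\lambda$.

\begin{lemma}\label{lem:LO}
Let $0<\lambda\le1$, $t\ge1$, $\delta>0$ and $Y=Y(\lambda,[0,H))$, where $H$ is a positive integer. Suppose that $v,x\in(\R/\Z)^m$ satisfy
$$
\P(\|Yv-x\|\le\delta)\ge e^{-t}.
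$$
Then there is an integer $1\le g\le B^{48t}$ such that
$$
\|gB^iv\|\le B^{49t}m\delta
$$
for all but at most $48t/\lambda$ indices $i\in[0,H)$.
\end{lemma}

\begin{proof}
Put $\eta=2m\delta$. We may assume that $\eta\le1/2$, as otherwise $g=1$ works. The function
$$
\psi(z)=\prod_{a=1}^m\max\{0,1-\|z_a\|/\eta\}
$$
has nonnegative Fourier coefficients $\widehat\psi(\xi)$ with sum $1$, and $\psi(z)\ge1/2$ if $\|z\|\le\delta$. By~\eqref{eq:char},
$$
p:=\sum_{\xi\in\Z^m}\widehat\psi(\xi)\exp\Bigl(-\lambda\sum_{0\le i<H}\omega(B^i\xi\cdot v)\Bigr)\ge\E\psi(Yv-x)\ge e^{-2t}.
$$
The terms of this sum, divided by $p$, form a probability measure $\nu$ on $\Z^m$. Let $\gamma_i\ge0$ be the mean of $\omega(B^i\xi\cdot v)$ with respect to $\nu$. The $\nu$-mean of $\exp(\lambda\sum_{i}\omega(B^i\xi\cdot v))$ is $1/p$, so Jensen's inequality gives
\begin{equation}\label{eq:gamma}
\sum_{0\le i<H}\gamma_i\le2t/\lambda.
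\end{equation}
For any $A\subseteq[0,H)$, it also gives
\begin{equation}\label{eq:pA}
\E\psi\bigl(Y(1,A)v\bigr)\ge p\sum_\xi\nu(\xi)\exp\Bigl(-\sum_{i\in A}\omega(B^i\xi\cdot v)\Bigr)\ge\exp\Bigl(-2t-\sum_{i\in A}\gamma_i\Bigr).
\end{equation}

Call $A$ \emph{separated} if $\|\sum_{i\in A}c_iB^iv\|>2\eta$ for all $c_i\in\{0,\pm1\}$ that are not all zero. Each coefficient $P_i-P_i'$ of $Y(1,A)$ takes each of the values $0$ and $1$ with probability at least $1/(2e)$. We can thus generate it by using a uniform bit with probability $1/e$, and some other distribution otherwise. Condition on the set $A'$ of indices where a uniform bit is used, and on all the other coefficients. If $A$ is separated, at most one choice of the bits gives $\|Y(1,A)v\|<\eta$. So the left side of~\eqref{eq:pA} is at most $\E2^{-\#A'}=(1-1/(2e))^{\#A}\le e^{-\#A/6}$. Therefore
\begin{equation}\label{eq:sep}
\frac{\#A}6\le2t+\sum_{i\in A}\gamma_i\qquad\text{for separated }A.
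\end{equation}

Put $n_*=\lfloor24t\rfloor+1$. Call $i\in[0,H)$ \emph{good} if $i+n_*\le H$ and
$$
\gamma_i+\dots+\gamma_{i+n-1}\le n/12\qquad(1\le n\le n_*).
$$
At most $24t$ indices fail the first condition. Working from left to right, we can cover the remaining indices that are not good by disjoint intervals on which the average of $\gamma$ exceeds $1/12$. By~\eqref{eq:gamma}, these intervals have total length at most $24t/\lambda$. Hence all but at most $48t/\lambda$ indices are good.

Say that $l$ \emph{depends on} $A$ if $\|B^lv+\sum_{i\in A}c_iB^iv\|\le2\eta$ for some $c_i\in\{0,\pm1\}$. This holds if $l\in A$. It also holds if $A$ is separated and $A\cup\{l\}$ is not.

We construct separated sets $\emptyset=A_0\subset A_1\subset\cdots$ as follows. If some good index $i_j$ does not depend on $A_{j-1}$, put $A_j=A_{j-1}\cup[i_j,i_j+n_j)$, where $n_j\in[1,n_*]$ is maximal such that the union is disjoint and separated. The average of $\gamma$ on $A_j$ is at most $1/12$, so~\eqref{eq:sep} shows that $\#A_j\le24t$. In particular $n_j<n_*$, and by maximality $i_j+n_j$ depends on $A_j$. The process stops at a set $A_J$ on which every good index depends, and $n_1+\dots+n_J\le24t$.

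Collecting the terms with $i_j\le i\le i_j+n_j$ in the relation for $i_j+n_j$, we obtain
\begin{equation}\label{eq:relation}
\Bigl\|m_jB^{i_j}v+\sum_{i\in A_{j-1}}c_iB^iv\Bigr\|\le2\eta,\qquad m_j=B^{n_j}+\sum_{0\le l<n_j}c_{i_j+l}B^l,
\end{equation}
with $c_i\in\{0,\pm1\}$ depending on $j$. Note that $1\le m_j\le2B^{n_j}$. Put
$$
g_j=m_1\cdots m_j,\qquad\delta_j=2\eta g_j+\sum_{i\in A_j}\|g_jB^iv\|,
$$
so that $g_0=1$ and $\delta_0=4m\delta$. Multiplying~\eqref{eq:relation} by $g_{j-1}$ gives $\|g_jB^{i_j}v\|\le\delta_{j-1}$. Since $B\ge4$, it follows that
$$
\delta_j\le(m_j+1+B+\dots+B^{n_j-1})\delta_{j-1}\le B^{2n_j}\delta_{j-1}.
$$
Thus $g=g_J\le B^{48t}$ and $\delta_J\le B^{49t}m\delta$. Every good $i$ depends on $A_J$ and hence satisfies $\|gB^iv\|\le\delta_J$.
\end{proof}

\section{Upper bounds for Weyl sums}\label{sec:upper}

\subsection{Removing one random factor}
In this subsection and the next, $1\le k\le h$ are integers and
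$$
Y=Y(k/h,[0,2h)).
$$
Thus the expected number of nonzero terms of $Y$ has order $k$. We put
$$
E(\beta,\delta)=\frac1h\#\{0\le j<h:~\|B^j\beta\|>\delta\}.
$$

\begin{lemma}\label{lem:descent}
There is a constant $C_0=C_0(b)$ with the following property. Let $t\ge1$, $\delta>0$, and let $m$ be an integer with $\min\{k,m\}\ge C_0t$. If
$$
\P\bigl(E(\beta Y,\delta)\le t/m\bigr)\ge e^{-t},
$$
then there is an integer $1\le g\le e^{C_0t}$ with
$$
E\bigl(gB^h\beta,\ e^{C_0t}m\delta\bigr)\le\frac{C_0t}{km}.
$$
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_m\in[0,h)$ uniformly, independently of each other and of $Y$. Put $v=(B^{u_1}\beta,\dots,B^{u_m}\beta)$. Then
$$
\P_{u,Y}(\|Yv\|\le\delta)\ge e^{-t}(1-t/m)^m\ge e^{-3t}.
$$
By~\eqref{eq:popular}, we have $\P_Y(\|Yv\|\le\delta)\ge e^{-4t}$ for a proportion at least $e^{-4t}$ of the vectors $u$. We apply Lemma~\ref{lem:LO} to each of them, and let $g\le B^{192t}$ be the multiplier that occurs most often. Put
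$$
X=\{j\in[h,2h):~\|gB^j\beta\|>B^{196t}m\delta\},\qquad W=192th/k.
$$
The set $X$ is now fixed. For $0\le a\le m$, let $Z_a=(X-u_1)\cup\dots\cup(X-u_a)\subseteq[0,2h)$. Every $i\in Z_m$ satisfies $\|gB^iv\|>B^{196t}m\delta$. So, if $C_0$ is large enough, then $W\le h/4$ and
\begin{equation}\label{eq:union}
\P_u(\#Z_m\le W)\ge e^{-4t}B^{-192t}>e^{-m/8}.
\end{equation}

We claim that $\#X\le8W/m$, which proves the lemma. Suppose not. Call $a\in[1,m]$ a success if $\#Z_{a-1}>W$ or $\#Z_a-\#Z_{a-1}\ge\#X/2$. If $\#Z_{a-1}\le W$, then
$$
\E_{u_a}\#\bigl((X-u_a)\cap Z_{a-1}\bigr)\le\#X\cdot W/h\le\#X/4.
$$
By Markov's inequality, each $a$ is a success with conditional probability at least $1/2$, whatever $u_1,\dots,u_{a-1}$ are. If $\#Z_m\le W$, there are at most $2W/\#X<m/4$ successes. By Hoeffding's inequality this has probability at most $e^{-m/8}$, contradicting~\eqref{eq:union}.
\end{proof}

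\subsection{Large values of the multilinear form}

\begin{lemma}\label{lem:inverse}
For every $d\ge2$ there is a constant $C_d=C_d(b)\ge1$ with the following property. Let $t\ge1$ and suppose that $w=C_d\sqrt{tk}$ satisfies $w\le k$. If $\Phi_d(\alpha;k/h,h)\ge e^{-t}$, then there is an integer $1\le g\le e^w$ with
$$
E\bigl(gB^{(d-1)h}\alpha,\ e^wB^{-k}\bigr)\le w/k^{d-1}.
$$
\end{lemma}

\begin{proof}
Note that $t\le k$. We use induction on $d$.

Let $d=2$. By~\eqref{eq:char} and~\eqref{eq:popular}, with probability at least $e^{-2t}$ we have
$$
\sum_{0\le j<2h}\omega(B^j\alpha Y)\le2th/k.
$$
For each such $Y$, at least half of the $u\in[0,h)$ have the property that $B^u\alpha Y$ lies in
$$
\Theta=\Bigl\{\theta\in\R/\Z:~\sum_{0\le j<k}\omega(B^j\theta)\le4t\Bigr\}.
$$
So we can fix $u\in[0,h)$ with $\P(B^u\alpha Y\in\Theta)\ge e^{-2t}/2$.

For $\theta\in\Theta$, let $\theta_j\in(-1/2,1/2]$ represent $B^j\theta$. The integers $c_j=B\theta_j-\theta_{j+1}$ satisfy $|c_j|\le B$ and
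$$
\theta_0=\sum_{0\le j<k}c_jB^{-j-1}+\theta_kB^{-k}.
$$
If $c_j\ne0$, then $|\theta_j|\ge1/(2B)$ and so $\omega(\theta_j)\ge2/B^2$. Hence at most $2B^2t$ of $c_0,\dots,c_{k-1}$ are nonzero. It follows that $\Theta$ is covered by at most
$$
\sum_{n\le2B^2t}\binom kn(2B)^n\le(k/t)^{2B^2t}(1+2Bt/k)^k\le\exp\bigl(O(\sqrt{tk})\bigr)
$$
arcs of radius $B^{-k}$. Therefore $\P(\|YB^u\alpha-x\|\le B^{-k})\ge e^{-t_1}$ for some $x$ and some $1\le t_1\ll\sqrt{tk}$. Lemma~\ref{lem:LO} with $m=1$ gives $g\le B^{48t_1}$ such that $\|gB^j\alpha\|\le B^{49t_1-k}$ for all but at most $48t_1h/k$ indices $j\in[u,u+2h)$. This interval contains $[h,2h)$, which settles the case $d=2$.

Now let $d\ge3$, and take $C_d$ large in terms of $C_{d-1}$, $C_0$ and $d$. We have
$$
\Phi_d(\alpha;k/h,h)=\E\,\Phi_{d-1}(\alpha Y;k/h,h).
$$
By~\eqref{eq:popular}, the quantity being averaged is at least $e^{-2t}$ with probability at least $e^{-2t}$. Put $w_1=C_{d-1}\sqrt{2tk}\le k$. By the induction hypothesis and the pigeonhole principle, there is an integer $1\le g_1\le e^{w_1}$ such that $\beta=g_1B^{(d-2)h}\alpha$ satisfies
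$$
\P\bigl(E(\beta Y,e^{w_1}B^{-k})\le w_1/k^{d-2}\bigr)\ge e^{-2t-w_1}.
$$
We apply Lemma~\ref{lem:descent} with $m=k^{d-2}$ and with $t_2=2t+w_1$ in place of $t$. This is allowed because $C_0t_2\le w\le k\le m$. We obtain $1\le g_2\le e^{C_0t_2}$ with
$$
E\bigl(g_1g_2B^{(d-1)h}\alpha,\ e^{C_0t_2+w_1}k^{d-2}B^{-k}\bigr)\le C_0t_2/k^{d-1}.
$$
Since $k^{d-2}\le e^{d\sqrt k}$ and $C_0t_2+w_1+d\sqrt k\le w$, the induction is complete.
\end{proof}

\begin{cor}\label{cor:local}
There are $\varepsilon>0$ and $k_0\ge10$, depending only on $b$ and $d$, with the following property. If $k_0\le k\le h\le k^{d-1}$ and $\Phi_d(\alpha;k/h,h)\ge e^{-\varepsilon k}$, then
$$
\|gB^{dh}\alpha\|\le B^{-k/2}
$$
for some integer $1\le g\le B^{k/10}$.
\end{cor}

\begin{proof}
Take $\varepsilon=(10C_d)^{-2}$ and $k_0=1/\varepsilon$. Lemma~\ref{lem:inverse} applies with $t=\varepsilon k$ and $w=k/10$. It gives $g\le B^{k/10}$ with $\|gB^j\alpha\|\le B^{-9k/10}$ for all but at most $wh/k^{d-1}\le k/10$ indices $j\in[(d-1)h,dh)$. One of the remaining indices satisfies $dh-j\le k/10+1$, and we multiply by $B^{dh-j}$.
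\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\alpha_d\in\fm(Q)$ and $L=\log Q$. We may assume that $\Delta(s/r,L)$ exceeds any given constant. Then $s\ge1$ and $L$ is large. Let $R$, $\lambda$ and $D$ be as in Lemma~\ref{lem:reduce}, and put
$$
h=\Bigl\lfloor\frac L{6d^2\log B}\Bigr\rfloor,\qquad k=\bigl\lceil\max\{\lambda h,\ h^{1/(d-1)}\}\bigr\rceil .
$$
Then $k_0\le k\le h\le k^{d-1}$. Let $u_0=d^2h$ and $u_1=dR-3d^2h$. Since $\fm(Q)$ is nonempty, we have $B^{6d^2h}\le Q<N^d\le B^{dR+d}$. Hence $u_0<u_1$ and $L\ll r$.

We claim that for some $u\in[u_0,u_1]$,
\begin{equation}\label{eq:claim}
\Phi_d(DB^u\alpha_d;k/h,h)<e^{-\varepsilon k}.
\end{equation}
If not, then Corollary~\ref{cor:local} gives, for every such $u$, integers $a_u$ and $g_u$ with
$$
DB^{u+dh}\alpha_d=\frac{a_u}{g_u}+\theta_u,\qquad1\le g_u\le B^{k/10},\qquad|\theta_u|\le B^{-k/2}.
$$
For $u_0\le u<u_1$ we get
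$$
\Bigl|\frac{Ba_u}{g_u}-\frac{a_{u+1}}{g_{u+1}}\Bigr|=|\theta_{u+1}-B\theta_u|\le2B^{1-k/2}<\frac1{g_ug_{u+1}}.
$$
This forces $\theta_{u+1}=B\theta_u$, and therefore $|\theta_{u_0}|\le B^{u_0-u_1}=B^{4d^2h-dR}$. As $h$ is large, the positive integer $m=g_{u_0}DB^{u_0+dh}$ satisfies
$$
m\le B^{6d^2h}\le Q\qquad\text{and}\qquad\|m\alpha_d\|\le B^{h+4d^2h+d}N^{-d}\le QN^{-d}.
$$
This contradicts $\alpha_d\in\fm(Q)$ and proves the claim.

By~\eqref{eq:claim} and Lemma~\ref{lem:scale} with $\theta=\lambda h/k$,
$$
-\log\Phi_d(DB^u\alpha_d;\lambda,h)\ge\varepsilon\frac{(\lambda h)^d}{k^{d-1}}\gg\min\{\lambda h,\ \lambda^dh^{d-1}\}\gg\Delta(s/r,L).
$$
Since $\Delta(s/r,L)\ll s$, Lemma~\ref{lem:reduce} now yields~\eqref{eq:upper}.

For the last assertion, we may assume that $Q=\min\{q,N^d/q\}\ge9$. For $1\le m\le Q/3$ we have $\|m\alpha_d\|\ge2/(3q)>(Q/3)N^{-d}$. So $\alpha_d\in\fm(Q/3)$, and it remains to note that $\log(Q/3)\ge\frac12\log Q$. \qed

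\subsection{Proof of Corollary~\ref{cor:baseb}}
The set $\cA$ is a disjoint union of permutation classes. Those in which $0$ is a most frequent digit have weight at least $s/(b-1)$. If any other class occurs, then $s\ge r/b$. In that case $\cA$ contains an integer with $\lfloor s/(b-1)\rfloor$ digits $b-1$ and at least $r/2-1$ zeros, and permuting its digits shows that $\#\cA\gg2^{r/b^2}$. For a small $\eta=\eta(b)>0$, the classes of weight less than $\eta r$ contain $O(2^{r/(2b^2)})$ integers altogether. So in either case, all but a proportion $O(e^{-cr})$ of $\cA$ lies in classes of weight $\gg s$. We apply Theorem~\ref{thm:upper} to each of them. \qed

\section{Lower bounds for Weyl sums}\label{sec:lower}

\subsection{A cluster expansion}
The following lemma is proved by a partial resummation of the kind introduced by Penrose~\cite{Pen} in statistical mechanics. Let $\cT$ be the family of nonempty subsets of $\{1,\dots,s\}$ with at most $d$ elements. Each point lies in at most $s^{d-1}$ of them.

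\begin{lemma}\label{lem:cluster}
Let $j_1,\dots,j_s$ be independent random variables. For $T\in\cT$, let $\varphi_T$ be a complex function of $(j_i)_{i\in T}$ with $|1+\varphi_T|\le1$. Suppose that
$$
\E_{j_i}|\varphi_T|\le p\quad(i\in T\in\cT),\qquad\sum_{T\ni i}\E|\varphi_T|\le\mu\quad(1\le i\le s),
$$
where the first inequality holds for all values of the other variables. Put $\eta=\mu+(ps^{d-1})^2$. If $\eta$ is small enough in terms of $d$, then
$$
\Bigl|\E\prod_{T\in\cT}(1+\varphi_T)\Bigr|\ge\exp(-Cs\eta).
$$
\end{lemma}

\begin{proof}
For $W\subseteq\{1,\dots,s\}$, put $Z(W)=\E\prod_{T\in\cT,\,T\subseteq W}(1+\varphi_T)$, so that $Z(\emptyset)=1$. It suffices to show, by induction on $\#W$, that for $i\in W$,
\begin{equation}\label{eq:ratio}
|Z(W)-Z(W\setminus\{i\})|\le C'\eta\,|Z(W\setminus\{i\})|,
\end{equation}
where $C'$ depends only on $d$ and $\eta$ is so small that $C'\eta\le1/2$. The induction hypothesis gives
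\begin{equation}\label{eq:delete}
|Z(W\setminus X)|\le2^{\#X-1}|Z(W\setminus\{i\})|\qquad(i\in X\subseteq W).
\end{equation}

Expand $Z(W)$ as the sum of $\E\prod_{T\in\cF}\varphi_T$ over all families $\cF\subseteq\cT$ of subsets of $W$. Fix a total order on $\cT$, and say that $T$ \emph{crosses} $X$ if it meets both $X$ and $W\setminus X$. Given $\cF$, start from $X_0=\{i\}$. Let $T_l$ be the first member of $\cF$ that crosses $X_{l-1}$, and put $X_l=X_{l-1}\cup T_l$. Stop at $X_n$ when no member of $\cF$ crosses it.

Consider a sequence $T_1,\dots,T_n$ that arises in this way. A family produces it exactly when it contains all the $T_l$, contains no set crossing $X_n$, and for each $l$ contains no set that crosses $X_{l-1}$ and precedes $T_l$. The sets left free by these conditions are all members of $\cT$ inside $W\setminus X_n$ and some members inside $X_n$. By independence, these families contribute in total
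$$
Z(W\setminus X_n)\ \E\Bigl(\prod_{l=1}^n\varphi_{T_l}\prod_{\text{free }T\subseteq X_n}(1+\varphi_T)\Bigr).
$$
For $n=0$ this equals $(1+\E\varphi_{\{i\}})Z(W\setminus\{i\})$. For $n\ge1$, by~\eqref{eq:delete}, its modulus is at most
$$
2^{(d-1)n}\,|Z(W\setminus\{i\})|\ \E|\varphi_{T_1}\cdots\varphi_{T_n}|.
$$
Each $T_l$ has an element outside $X_{l-1}$. Averaging over the corresponding variables for $l=n,\dots,1$ in turn gives $\E|\varphi_{T_1}\cdots\varphi_{T_n}|\le p^n$.

The sequence is determined by the set $\{T_1,\dots,T_n\}$, since this family itself produces it. Together with $\{i\}$, this set is connected in the intersection graph of $\cT$, whose degrees are at most $ds^{d-1}$. There are at most $4^n$ rooted plane trees with $n$ edges, so there are at most $(4ds^{d-1})^n$ sequences of length $n$. We use $\mu$ for $n\le1$ and $p$ for $n\ge2$. The left side of~\eqref{eq:ratio} is then at most
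$$
\Bigl(2^{d-1}\mu+\sum_{n\ge2}\bigl(2^{d+1}dps^{d-1}\bigr)^n\Bigr)|Z(W\setminus\{i\})|,
$$
which proves~\eqref{eq:ratio}.
\end{proof}

\subsection{Application to Weyl sums}\label{sec:apply}
Let $f(Z)=\alpha Z^d$, and let $j_1,\dots,j_s$ be independent and uniform in $[0,r)$. Expanding the power, we write
$$
f(2^{j_1}+\dots+2^{j_s})=\sum_{T\in\cT}f_T,
$$
where $f_T$ collects the monomials that involve exactly the indices in $T$. Put $\varphi_T=-1$ if $T=\{i,i'\}$ has two elements and $j_i=j_{i'}$, and put $\varphi_T=\e(f_T)-1$ otherwise. Then $\E\prod_T(1+\varphi_T)=s!\,r^{-s}S_f(r,s)$, and hence
\begin{equation}\label{eq:SZ}
|S_f(r,s)|\ge\binom rs\Bigl|\E\prod_{T\in\cT}(1+\varphi_T)\Bigr|.
\end{equation}
We have
\begin{equation}\label{eq:phi}
|\e(f_T)-1|\ll\sum_{(k_i)}\bigl\|2^{\sum_{i\in T}k_ij_i}\alpha\bigr\|,
\end{equation}
where $(k_i)_{i\in T}$ runs over the tuples of positive integers with sum $d$. A coincidence $j_i=j_{i'}$ has probability $1/r$. So in Lemma~\ref{lem:cluster} we may take
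\begin{equation}\label{eq:p}
p\ll\frac1r\Bigl(1+\sum_{0\le m<dr}\|2^m\alpha\|\Bigr),\qquad\mu\le ps^{d-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
Suppose first that $s^{d-1}\le c_1r$ for a sufficiently small $c_1=c_1(d)>0$. We take $a=1$. Since $q$ is a power of $2$, we have $\sum_{m\ge0}\|2^m/q\|\le1$. By~\eqref{eq:p}, Lemma~\ref{lem:cluster} applies with $\eta\ll s^{d-1}/r$, and~\eqref{eq:SZ} gives the result.

Now suppose that $s^{d-1}>c_1r$, so that $\min\{s,s^d/r\}\gg s$. The mean of $\e(an^d/q)$ over odd $a$ modulo $q$ equals $1$ if $q\mid n^d$, equals $-1$ if $n^d\equiv q/2\pmod q$, and vanishes otherwise. The second case cannot occur, because $d$ does not divide $d\lfloor r/2\rfloor-1$. Hence the mean of $S_f(r,s)$ is the number of $n\in\Grs$ divisible by $2^{\lfloor r/2\rfloor}$, namely
$$
\binom{\lceil r/2\rceil}s\ge\Bigl(\frac r{2s}\Bigr)^s\ge(2e)^{-s}\binom rs.
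$$
Some odd $a$ gives a sum at least this large in modulus. \qed

\section{Proofs of the equidistribution results}\label{sec:equi}

\subsection{Proof of Theorem~\ref{thm:disc}}
We let the constants depend on the parameters as in the statement, and we may assume that $r$ is large. We have $\|m\alpha_d\|\gg m^{-\tau-1}$ for all $m\ge1$. Put $Q=N^{1/(2\tau+3)}$ and $\Lambda=\min\{s,s^d/r\}$. For $1\le\ell,m\le Q$ we get $\|m\ell\alpha_d\|\gg Q/N$. As $d\ge2$, this shows that $\ell\alpha_d\in\fm(Q)$. By Theorem~\ref{thm:upper},
$$
\sum_{n\in\cA}\e(\ell f(n))\ll\#\cA\,e^{-c\Lambda}\qquad(1\le\ell\le Q).
$$
Decreasing $c$ if necessary, we may assume that $K=\lfloor e^{c\Lambda}\rfloor\le Q$. The Erd\H os--Tur\'an inequality~\cite[Theorem~1.21]{DT} gives
$$
D_f(\cA)\ll\frac1K+e^{-c\Lambda}\sum_{\ell=1}^K\frac1\ell\ll e^{-c\Lambda/2}.
$$
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}
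By Theorem~\ref{thm:disc}, (i) implies (ii), and clearly (ii) implies (iii). Suppose that (i) fails. Then there is $K$ such that $s^d\le Kr$ for infinitely many $r$, and we let $r$ run through these values.

We use Section~\ref{sec:apply} with $\alpha=\kappa$. If $2^n$ is the least power of $2$ exceeding $m\ge0$, then $\|2^m\kappa\|\le2^{m+1-2^n}$. Thus
$$
\sum_{0\le m<dr}\|2^m\kappa\|\ll\log r,\qquad\sum_{0\le m<dr}(m+1)\|2^m\kappa\|\ll r.
$$
By~\eqref{eq:p}, we can take $p\ll r^{-1}\log r$. If $\#T\ge2$, then the exponent in~\eqref{eq:phi} takes a given value $m$ with probability at most $(m+1)/r^2$, so $\E|\varphi_T|\ll1/r$. We can therefore take $\mu\ll(s^{d-1}+\log r)/r$. Then $\eta\to0$ and
$$
s\eta\ll\frac{s^d}r+\frac{s\log r}r+\frac{s^{2d-1}(\log r)^2}{r^2}\le K+o(1).
$$
By Lemma~\ref{lem:cluster} and~\eqref{eq:SZ}, the ratio $|S_f(r,s)|/\binom rs$ stays bounded away from zero. By Koksma's inequality this ratio is $O(D_f(\Grs))$, so (iii) fails. \qed

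\section{Proof of the result on Waring's problem}\label{sec:waring}

In this section we prove Theorem~\ref{thm:waring}. We have $b=2$, $d\ge3$ and $s/r\to\rho$. Implied constants may depend on $\rho$ and $t$, but $c$ depends only on $d$.

\subsection{The asymptotic formula}
Put
$$
F_r(\alpha)=\binom rs^{-1}\sum_{n\in\Grs}\e(\alpha n^d).
$$
To each $\alpha\in\R/\Z$ attach the least $q\ge1$ minimising $\max\{q,N^d\|q\alpha\|\}$. Write $\alpha=a/q+z/N^d$ with $|q\alpha-a|=\|q\alpha\|$. By minimality $\gcd(a,q)=1$, and $\alpha\in\fm(Q)$ whenever $1\le Q<q\max\{1,|z|\}$. Since $d\ge3$, for large $r$ we have $\Delta(s/r,L)\ge\rho L/2-O(1)$ for all $L\ge0$. Theorem~\ref{thm:upper} thus gives
\begin{equation}\label{eq:dominate}
F_r(a/q+z/N^d)\ll\bigl(q\max\{1,|z|\}\bigr)^{-c\rho}\qquad(z\in\Omega_r(a/q)),
\end{equation}
where $\Omega_r(a/q)$ is the set of $z$ that occur together with $a/q$. Every fixed $z$ belongs to $\Omega_r(a/q)$ once $r$ is large. Indeed, a competing denominator $q'$ is bounded and has $\|q'\alpha\|=O(N^{-d})$, so it is a multiple of $q$.

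Next we show that, for fixed $a$, $q$ and $z$,
\begin{equation}\label{eq:limit}
F_r(a/q+z/N^d)\to\E\e(aV^d/q)\ \E\e(zU^d).
\end{equation}
For fixed $K$, the first $K$ and the last $K$ bits of a random $n\in\Grs$ converge in distribution to independent bits of mean $\rho$. Condition on these $2K$ bits, and apply~\eqref{eq:cube} to the remaining ones. Here $D_0=1$, and $\#T\to\infty$ in probability by~\eqref{eq:couple}. If $q_0$ is odd and $q_0\nmid a_0$, then the conditional mean of $\e(a_0n/q_0)$ has modulus at most $\E(\cos(\pi/q_0))^{\#T}=o(1)$. So $n$ modulo $q_0$ is asymptotically uniform and independent of these $2K$ bits. Letting $K\to\infty$, we see that $(n/N,\,n\bmod q)$ converges in distribution to $(U,\,V\bmod q)$ with independent $U$ and $V$. This proves~\eqref{eq:limit}.

By orthogonality,
$$
N^d\binom rs^{-t}R_t(M)=\sum_{a/q\in\mathbb Q/\Z}\e(-aM/q)\int_{\Omega_r(a/q)}F_r(a/q+z/N^d)^t\e(-zM/N^d)\,dz.
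$$
If $t\ge3/(c\rho)$, then by~\eqref{eq:dominate} the integrand is $O((q\max\{1,|z|\})^{-3})$, which is summable over $a/q$ and integrable over $z$. By dominated convergence the right side equals, up to an error $o(1)$ that is uniform in $M$,
$$
\sum_{a/q\in\mathbb Q/\Z}\bigl(\E\e(aV^d/q)\bigr)^t\e(-aM/q)\ \int_\R\bigl(\E\e(zU^d)\bigr)^t\e(-zM/N^d)\,dz.
$$
Both factors converge absolutely. By Fourier inversion, the continuous densities $\mathfrak S_t$ and $\mathfrak J_t$ exist, and the two factors equal $\mathfrak S_t(M)$ and $\mathfrak J_t(M/N^d)$. This proves~\eqref{eq:waring}.

\subsection{Positivity and optimality}
By Hilbert's solution of Waring's problem, every nonnegative integer is a sum of $g(d)$ nonnegative $d$th powers. Put $t_0=\max\{g(d),\lceil3/(c\rho)\rceil\}$, and choose $C(d)$ so that $t\ge2t_0$.

The variables $U$ and $V$ have supports $[0,1]$ and $\widehat\Z$, and the nonnegative integers are dense in $\widehat\Z$. Hence, for $t'\ge t_0$, the continuous densities $\mathfrak J_{t'}$ and $\mathfrak S_{t'}$ are positive on dense open subsets of $(0,t')$ and $\widehat\Z$, respectively. It follows that $\mathfrak J_t=\mathfrak J_{t_0}*\mathfrak J_{t-t_0}$ is positive on $(0,t)$, and that $\mathfrak S_t=\mathfrak S_{t_0}*\mathfrak S_{t-t_0}$ is positive on the compact group $\widehat\Z$.

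Finally, let $t\ge1$ be arbitrary, and suppose that $R_t(M)\ll\binom rs^tN^{-d}$ uniformly in $M$ and $r$. For fixed $K$, the proportion of $t$-tuples from $\Grs$ with all entries below $2^{r-K}$ tends to $(1-\rho)^{tK}$. These tuples represent at most $t2^{-dK}N^d$ integers. So $(1-\rho)^{tK}\ll2^{-dK}$ for all $K$, and hence $(1-\rho)^t\le2^{-d}$. Since $1-\rho\ge4^{-\rho}$ for $\rho\le1/2$, we get $t\ge d/(2\rho)$. \qed

\section{Comments}

The constant $c$ in Theorem~\ref{thm:upper} is effective, but the value given by our proof decays at least exponentially in $d$. When $s/r$ is close to $1/2$, the exponents of~\cite{ST}, which come from the Vinogradov mean value theorem, therefore remain numerically better. Our lower bounds determine the dependence on $r$ and $s$, and we make no claim about the optimal dependence on $d$.

\end{document}
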